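\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Brownian stopping between radially symmetric marginals:\\ a direct proof, and a counterexample in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be mutually singular, compactly supported, radially symmetric probability measures on $\R^d$ with $\mu(\{0\})=0$, and let $0<\alpha\neq2$. Ghoussoub, Kim and Lim stated that for $d\ge2$, the stopping time that maximizes or minimizes $\E|B_0-B_\tau|^\alpha$ subject to $B_0\sim\mu$ and $B_\tau\sim\nu$ is unique and non-randomized. We give a short proof for $d\ge3$ that uses neither a monotonicity principle nor duality. Two optimal stopping times are run on the same Brownian path. If one of them stopped first, a mirror coupling would hand it the continuation of the other and improve the cost. We also show that the statement is false for $d=2$, for every $\alpha\ne2$ and for both the maximum and the minimum.
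\end{abstract}

\noindent{\small\emph{MSC 2020:} Primary 60G40; secondary 49Q22, 60J65.\\
\emph{Keywords:} Skorokhod embedding, optimal transport, mirror coupling, radial symmetry.}

\tableofcontents

\section{Introduction}

Fix $d\ge2$ and two compactly supported probability measures $\mu,\nu$ on $\R^d$. For a Brownian motion $B$ with $B_0\sim\mu$, denote by $\T(\mu,\nu)$ the set of possibly randomized stopping times $\tau$ such that $B_\tau\sim\nu$ and $\E\tau<\infty$. When this set is nonempty, we are interested in the problem
\begin{equation}\label{opt}
\text{Maximize / Minimize}\quad \E|B_0-B_\tau|^\alpha\quad\text{over}\quad\tau\in\T(\mu,\nu),
\end{equation}
where $0<\alpha\ne2$.

Let $\P_\mu$ be the law of $B$ on $C(\R_+;\R^d)$. A \emph{randomized stopping time} is a probability measure $\xi(d\omega,dt)=\xi_\omega(dt)\P_\mu(d\omega)$ on $C(\R_+;\R^d)\times\R_+$ for which the process $\xi_\omega([0,t])$ is adapted to the augmented Brownian filtration. It is \emph{non-randomized} if $\xi_\omega$ is a Dirac mass for almost every $\omega$. Uniqueness in \eqref{opt} means uniqueness of the measure $\xi$.

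The elements of $\T(\mu,\nu)$ are solutions of the Skorokhod embedding problem, for which we refer to Ob{\l}\'oj \cite{Ob}. The usual tool for optimizing among them is the monotonicity principle of Beiglb\"ock--Cox--Huesmann \cite{BCH}, of which Guo--Tan--Touzi \cite{GTT} gave a second proof. Using a radial form of that principle, Ghoussoub--Kim--Lim \cite[Theorems 1.2 and 6.1]{GKL17} stated the following result for all $d\ge2$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\alpha\ne2$. Let $\mu,\nu$ be compactly supported, radially symmetric probability measures on $\R^d$ with $\mu\wedge\nu=0$, $\mu(\{0\})=0$ and $\T(\mu,\nu)\ne\emptyset$. Then each of the two problems \eqref{opt} has exactly one solution, and this solution is non-randomized.
\end{theorem}

In the expanded version \cite{GKL20} of their paper, the theorem is restricted to $d\ge3$, with the comment that the method does not give a non-randomized time in the plane. Its arXiv text also assumes that $\mu\in H^{-1}(\R^d)$ and $\mu(\partial\operatorname{supp}\mu)=0$, and derives the radial monotonicity principle from the dual attainment theorem of Ghoussoub--Kim--Palmer \cite{GKP1}. The papers \cite{GKP1,GKP2} obtain uniqueness without symmetry, through duality and a twist condition, under further assumptions on the cost and the marginals. They cover in particular the minimization with $\alpha=1$ between continuous densities.

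Our purpose is to give an elementary proof of Theorem \ref{thm:main}, with no additional assumption on $\mu$. We do not prove the case $d=2$ of the statement in \cite{GKL17}, because it is false.

\begin{theorem}\label{thm:plane}
Let $d=2$ and $0<\alpha\ne2$, let $\mu$ be uniform on the unit circle, and choose either of the problems \eqref{opt}. There is a radially symmetric probability measure $\nu$ supported in $\{2\le|y|\le3\}$ for which this problem has two distinct non-randomized solutions. Their average is a randomized solution.
\end{theorem}

The idea of the proof of Theorem \ref{thm:main} is as follows. By It\^o's formula, the cost is paid continuously along the path, at a rate that is strictly monotone in the distance from $B_0$. By symmetry, only the law of $|B_\tau|$ is constrained. Now let two optimal particles follow the same path, and suppose that the first stops at $y$ while the second goes on. The second returns at once to the sphere $\{|z|=|y|\}$, and about half of the time it does so at a point where the rate is higher than at $y$. We stop it there, and let the first particle perform the rest of its motion in a mirror. The terminal moduli are merely interchanged, and the cost strictly improves. This works unless $y$ lies on the line through $0$ and $B_0$, and that line is polar exactly when $d\ge3$.

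Several ingredients are borrowed. Exchanging a stopped path with a running one is the idea behind the stop-go pairs of \cite{BCH}, and comparing two solutions along one path goes back to Loynes \cite{Lo}. Averaging over the orthogonal group comes from Lim \cite{Lim} and \cite{GKL17}. The spherical caps used below also come from \cite{GKL17}, whose variational lemma already uses a reflection, in infinitesimal form. The mirror coupling is classical \cite{LR}. What we add is the choice of the two paths to be exchanged. Since they are one path seen at two times, their radii match automatically, and no principle is needed to pair them. Only textbook facts about Brownian motion and stochastic calculus \cite{RY} are used.

Section \ref{sec:iso} contains standard preliminaries, and Section \ref{sec:ex} contains the exchange argument. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and, as a complement, recover the description of the solution as the hitting time of a barrier. Theorem \ref{thm:plane} is proved in Section \ref{sec:plane}.

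\section{Isotropic martingales and Skorokhod embedding}\label{sec:iso}

From now on, $d\ge2$ and $\mu,\nu$ are compactly supported and radially symmetric. Filtrations satisfy the usual conditions, and we freely adjoin independent random variables to $\F_0$.

Suppose that $B$ is a Brownian motion in some filtration $(\F_t)$, with $B_0\sim\mu$, and that $\tau$ is a finite stopping time. Then the law of $(B,\tau)$ is a randomized stopping time, because the increments of $B$ after $t$ are independent of $\F_t$. Conversely, a randomized stopping time $\xi$ is the law of $(B,\tau)$ for
\begin{equation}\label{realize}
\tau=\inf\{t:\xi_B([0,t])\ge V\},
\end{equation}
where $V$ is an independent uniform variable on $(0,1)$. We pass freely between the two descriptions. If $\tau\in\T(\mu,\nu)$, then $B_{t\wedge\tau}=\E[B_\tau|\F_t]$ stays in the convex hull of $\operatorname{supp}\nu$, and
\[
d\cdot\E\tau=\int|y|^2d\nu-\int|x|^2d\mu .
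\]

Existence follows from the usual compactness argument \cite{BC}.

\begin{lemma}\label{lem:exist}
If $\T(\mu,\nu)\ne\emptyset$, both problems \eqref{opt} have a solution.
\end{lemma}

\begin{proof}
Since $\E\tau$ is constant on $\T(\mu,\nu)$, the laws of the pairs $(B,\tau)$ form a tight family. A law with first marginal $\P_\mu$ is a randomized stopping time if and only if, for each $t$, the process $B_{t+\cdot}-B_t$ is independent of $(B_{\cdot\wedge t},\tau\wedge t)$. This property passes to weak limits, as do the condition $B_\tau\sim\nu$ and the upper bound on $\E\tau$. So $\T(\mu,\nu)$ is compact. The cost is continuous on it, since $(B_0,B_\tau)$ is a continuous function of $(B,\tau)$ and lies in a fixed compact set.
\end{proof}

It is convenient to let a particle pause and start again. Call a bounded continuous $\R^d$-valued martingale $X$ \emph{isotropic} if $\langle X^i,X^j\rangle=\delta_{ij}A^X$ for some increasing process $A^X$. Then $\E A^X_\infty<\infty$, and $X$ is constant on every interval on which $A^X$ is. The basic example is $B_{\cdot\wedge\tau}$ with $\tau\in\T(\mu,\nu)$. Conversely, by the Dambis--Dubins--Schwarz time change \cite[Chapter V, \S1]{RY}, there is a Brownian motion $W$, in a filtration for which $A^X_\infty$ is a stopping time, such that
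\begin{equation}\label{dds}
X_t=W_{A^X_t},\qquad 0\le t\le\infty .
\end{equation}
Indeed, put $\gamma_s=\inf\{t:A^X_t>s\}$ and take an independent Brownian motion $\beta$. Then $W_s=X_{\gamma_s}+\beta_s-\beta_{s\wedge A^X_\infty}$ is a Brownian motion by L\'evy's characterization.

To treat both problems together, set $c(x,z)=\pm|x-z|^\alpha$, with $+$ for the minimization and $-$ for the maximization. We then always minimize
\[
C(X)=\E\,c(X_0,X_\infty).
\]
Call an isotropic martingale $X$ \emph{admissible} if $X_0\sim\mu$ and $|X_\infty|$ has the law of $|y|$ under $\nu$. Call it \emph{optimal} if it minimizes $C$ among all admissible martingales, on all filtered probability spaces.

\begin{lemma}\label{lem:sym}
If $\tau$ solves \eqref{opt}, then $B_{\cdot\wedge\tau}$ is optimal.
\end{lemma}

\begin{proof}
Let $X$ be admissible, and let $Q$ be an independent Haar-distributed orthogonal matrix. Then $QX$ is isotropic, $QX_0\sim\mu$, $QX_\infty\sim\nu$ and $C(QX)=C(X)$. By \eqref{dds}, some element of $\T(\mu,\nu)$ has cost $C(X)$.
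\end{proof}

We now write the cost as an integral along the path. With the same sign as in $c$, put
\[
\ell(x,z)=\tfrac12\Delta_zc(x,z)=\pm\tfrac12\alpha(\alpha+d-2)\,|x-z|^{\alpha-2}.
\]

\begin{lemma}\label{lem:ito}
For every isotropic martingale $X$,
\[
C(X)=\E\int_0^\infty\ell(X_0,X_t)\,dA^X_t,
\]
and the right-hand side converges absolutely.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, the function $f_\delta(z)=(\delta+|z|^2)^{\alpha/2}$ satisfies
\[
0\le\Delta f_\delta(z)=\alpha(\delta+|z|^2)^{\alpha/2-2}\big(d\delta+(\alpha+d-2)|z|^2\big)\le k\,(1+|z|^{\alpha-2}),
\]
with $k$ independent of $\delta$. By It\^o's formula,
\[
\E f_\delta(X_\infty-X_0)-f_\delta(0)=\tfrac12\,\E\int_0^\infty\Delta f_\delta(X_t-X_0)\,dA^X_t .
\]
By \eqref{dds}, $dA^X$ does not charge $\{t:X_t=X_0\}$. Let $\delta\to0$. Fatou's lemma gives the absolute convergence, and dominated convergence then gives the identity.
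\end{proof}

\section{An exchange lemma}\label{sec:ex}

Since $\alpha\ne2$, the rate $\ell(x,z)$ is a strictly monotone function of $|x-z|\in[0,\infty)$, possibly infinite at $0$. Put $\eps=1$ if it is decreasing and $\eps=-1$ if it is increasing. Thus $\eps=1$ for the minimization with $\alpha<2$ and for the maximization with $\alpha>2$. Consider the spherical caps
\[
U_x^y=\{z\in\R^d:\ |z|=|y|,\ \eps\,x\cdot(z-y)>0\}.
\]
We have $\ell(x,z)>\ell(x,y)$ for every $z\in U_x^y$.

For a unit vector $n$, let $M_nz=z-2(z\cdot n)n$ be the reflection in $n^\perp$. Since $|M_nz|=|z|$ and $x\cdot(z-M_nz)=2(x\cdot n)(z\cdot n)$,
\begin{equation}\label{mirror}
\eps\,x\cdot n>0\ \text{ and }\ z\cdot n>0\quad\Longrightarrow\quad\ell(x,M_nz)<\ell(x,z).
\end{equation}
This is the only property of the cost that drives the argument. The next lemma says that once an optimal particle has stopped at $y$, another one with the same origin $x$ cannot keep moving from a point of $U_x^y$.

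\begin{lemma}\label{lem:key}
Let $X,Y$ be optimal martingales in the same filtration with $X_0=Y_0$, and let $\sigma$ be a stopping time after which $Y$ is constant. Then $X$ is almost surely constant after $\sigma$ on the event
\[
E=\{\sigma<\infty,\ X_\sigma\in U_{X_0}^{Y_\sigma}\}.
\]
\end{lemma}

\begin{proof}
On $E$, put $n=(X_\sigma-Y_\sigma)/|X_\sigma-Y_\sigma|$. Since $X_\sigma\in U_{X_0}^{Y_\sigma}$,
\[
M_nX_\sigma=Y_\sigma,\qquad X_\sigma\cdot n>0,\qquad\eps\,X_0\cdot n>0 .
\]
Let $\eta=\inf\{t\ge\sigma:X_t\cdot n=0\}$. Define $X',Y'$ to agree with $X,Y$ off $E$ and before $\sigma$. On $E$ and for $t\ge\sigma$, set
\[
X'_t=X_\sigma,\qquad
Y'_t=\begin{cases}M_nX_t&\text{if }t<\eta,\\ X_t&\text{if }t\ge\eta.\end{cases}
\]
Both processes are bounded and continuous. On $E$ and after $\sigma$, we have $dX'=0$ and $dY'=K\,dX$, where $K=M_n$ on $(\sigma,\eta]$ and $K=I$ afterwards. As $E\in\F_\sigma$ and $K$ is predictable and orthogonal, $X'$ and $Y'$ are isotropic martingales. On $E$ and after $\sigma$, they satisfy $dA^{X'}=0$ and $dA^{Y'}=dA^X$.

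On $E$ we have $|X'_\infty|=|Y_\infty|$ and $|Y'_\infty|=|X_\infty|$. Hence the martingale that equals $X'$ or $Y'$ according to an independent fair coin is admissible. By the optimality of $X$ and $Y$, and by Lemma \ref{lem:ito},
\begin{align*}
0&\le C(X')+C(Y')-C(X)-C(Y)\\
&=\E\Big[\one_E\int_\sigma^\eta\big(\ell(X_0,M_nX_t)-\ell(X_0,X_t)\big)\,dA^X_t\Big].
\end{align*}
By \eqref{mirror}, the integrand is strictly negative for $\sigma\le t<\eta$. So, almost surely on $E$, the process $A^X$ is constant between $\sigma$ and $\eta$, and therefore so is $X$. Since $X_\sigma\cdot n>0$, this forces $\eta=\infty$.
\end{proof}

To apply the lemma, we need a particle that leaves $y$ to enter $U_x^y$ immediately.

\begin{lemma}\label{lem:return}
Let $x,y$ be linearly independent, let $B$ start at $y$, and put $\sigma_k=\inf\{t\ge1/k:|B_t|=|y|\}$. Then $\sigma_k\to0$ almost surely, and
\[
\P(\sigma_k<\infty,\ B_{\sigma_k}\in U_x^y)\longrightarrow\tfrac12 .
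\]
\end{lemma}

\begin{proof}
By scaling, $\P(|B_t|>|y|)$ and $\P(|B_t|<|y|)$ tend to $\frac12$ as $t\to0$. By Blumenthal's zero-one law, $|B|$ almost surely takes values on both sides of $|y|$ in every interval $(0,\delta)$. Hence $\sigma_k\to0$.

Points are polar, so $v_k=(B_{\sigma_k}-y)/|B_{\sigma_k}-y|$ is well defined on $\{\sigma_k<\infty\}$. Its law is invariant under the orthogonal maps that fix $y$, and $v_k\cdot y=-\frac12|B_{\sigma_k}-y|\to0$. Therefore $v_k$ converges in law to the uniform distribution on the unit sphere of $y^\perp$. As $x$ is not parallel to $y$, this distribution gives mass $\frac12$ to $\{v:\eps\,x\cdot v>0\}$ and no mass to $\{v:x\cdot v=0\}$.
\end{proof}

The two lemmas together locate the points where two solutions can separate.

\begin{proposition}\label{prop:line}
Let $\tau,\tau'$ be solutions of the same problem \eqref{opt}, realized as stopping times of one Brownian motion $B$ in one filtration. Then $B_0$ and $B_{\tau'}$ are almost surely linearly dependent on $\{\tau'<\tau\}$.
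\end{proposition}

\begin{proof}
Let $F\in\F_{\tau'}$ be the event that $\tau'<\tau$ and that $B_0,B_{\tau'}$ are linearly independent. Put
\[
\sigma_k=\inf\{t\ge\tau'+1/k:\ |B_t|=|B_{\tau'}|\},\qquad
G_k=\{\sigma_k<\infty,\ B_{\sigma_k}\in U_{B_0}^{B_{\tau'}}\}.
\]
By the strong Markov property and Lemma \ref{lem:return}, $\sigma_k\to\tau'$ almost surely on $F$, and $\P(F\cap G_k)\to\frac12\P(F)$.

By Lemma \ref{lem:sym}, we may apply Lemma \ref{lem:key} to $X=B_{\cdot\wedge\tau}$, $Y=B_{\cdot\wedge\tau'}$ and $\sigma=\sigma_k$. Brownian motion is constant on no interval, so $G_k\cap\{\sigma_k<\tau\}$ is a null event. Consequently
\[
\P(F\cap G_k)\le\P(F\cap\{\tau\le\sigma_k\})\longrightarrow0,
\]
and $\P(F)=0$.
\end{proof}

\section{The optimal stopping time in dimension at least three}\label{sec:main}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
A solution exists by Lemma \ref{lem:exist}. Let $\xi,\xi'$ be two solutions, possibly equal. Realize them by \eqref{realize} as stopping times $\tau,\tau'$ of one Brownian motion $B$, using two independent uniform variables.

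The measure $\P(\tau'=0,\,B_0\in\cdot)$ is dominated by both $\mu$ and $\nu$, so $\tau'>0$ almost surely. Also $B_0\ne0$ almost surely. Given $B_0=x$, the projection of $B$ on $x^\perp$ is a Brownian motion of dimension $d-1\ge2$ started at $0$, and it never returns to $0$. Hence $B_0$ and $B_{\tau'}$ are almost surely linearly independent. Proposition \ref{prop:line} gives $\tau\le\tau'$ almost surely, and by symmetry $\tau=\tau'$.

Given $B$, the times $\tau$ and $\tau'$ are independent, with laws $\xi_B$ and $\xi'_B$. Since they are equal, these two laws are the same Dirac mass.
\end{proof}

This completes the proof of the main theorem. The exchange lemma also yields the barrier described in \cite[Remark 6.2]{GKL17}.

\begin{proposition}\label{prop:barrier}
Let $\tau$ be the solution given by Theorem \ref{thm:main}. For $\mu$-almost every $x$, there is a countable union $\mathcal U_x$ of caps $U_x^y$ such that, given $B_0=x$,
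\[
\tau=\inf\{t>0:B_t\in\mathcal U_x\}\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Write $\tau=\tau(B)$, and put $B'_s=B_0+B_{\tau+s}-B_\tau$ and $\tau'=\tau(B')$. Given $B_0$, the process $B'$ is a Brownian motion from $B_0$, independent of $B_\tau$. The martingales
\[
X_t=B'_{(t-\tau)^+\wedge\tau'}=B_0+B_{t\wedge(\tau+\tau')}-B_{t\wedge\tau},\qquad Y_t=B_{t\wedge\tau}
\]
are both optimal. For each $k\ge1$, apply Lemma \ref{lem:key} at the first time $t\ge\tau$ at which $|X_t|=|B_\tau|$ and $\eps\,B_0\cdot(X_t-B_\tau)\ge1/k$. It follows that $B'$ almost surely does not visit $U_{B_0}^{B_\tau}$ before time $\tau'$. By Fubini's theorem, for $\mu$-almost every $x$ the law of $B_\tau$ given $B_0=x$ is carried by a set $\Gamma\subset\R^d\setminus\R x$ with the following property: for each $y\in\Gamma$, Brownian motion from $x$ almost surely does not visit $U_x^y$ before $\tau$.

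Fix such an $x$ and put $\theta(z)=\eps\,x\cdot z/|z|$. For each open interval $J$ with rational endpoints, choose a minimizing sequence for $\theta$ in $\{y\in\Gamma:|y|\in J\}$ if this set is nonempty, taking it constant if the minimum is attained. Let $\mathcal U_x$ be the union of the caps $U_x^y$ over all the chosen points $y$, and let $H=\inf\{t>0:B_t\in\mathcal U_x\}$. The union is countable, so $\tau\le H$.

For the reverse inequality, let $y\in\Gamma$. There are chosen points $y_k$ with $|y_k|\to|y|$ and $\theta(y_k)\le\theta(y)$. Start $B$ at $y$ and put $\sigma_k=\inf\{t\ge1/k:|B_t|=|y_k|\}$. The proof of Lemma \ref{lem:return}, with $|y|B_{\sigma_k}/|y_k|$ in place of $B_{\sigma_k}$, shows that $\sigma_k\to0$ and that $\theta(B_{\sigma_k})>\theta(y)$ with probability tending to $\frac12$. On that event, $B_{\sigma_k}\in U_x^{y_k}$. So from $y$ we have $H=0$ with probability at least $\frac12$, and hence almost surely by Blumenthal's law. The strong Markov property at $\tau$ now gives $H\le\tau$.
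\end{proof}

\section{A counterexample in the plane}\label{sec:plane}

The cap $U_x^y$ is empty when $y$ is a positive multiple of $\eps x$. In the plane, Brownian motion does hit this ray, and the proof in \cite{GKL17} does not account for paths that stop on it. We show that every rule that stops only on this ray or on an outer circle is optimal for its own marginals. The main step is a two-point comparison of the kind used in polarization \cite{BT}.

\begin{proof}[\bf Proof of Theorem \ref{thm:plane}]
Let $D=\{|z|<3\}$. Let $\rho$ be the hitting time of $\{|z|=2\}$, let $\tau_D$ be that of $\partial D$, and let $\tau_S$ be that of $\partial D\cup S$, where $S$ is the slit $\{\eps rB_0:2\le r\le3\}$. Define
\[
\tau^\pm=\begin{cases}\tau_S&\text{if }\pm\det(B_0,B_\rho)>0,\\ \tau_D&\text{otherwise.}\end{cases}
\]
Since $\rho\le\tau_S\le\tau_D$, these are non-randomized stopping times with finite mean. The determinant is almost surely nonzero, and with positive probability $B$ crosses $S$ before leaving $D$. Hence $\P(\tau^+\ne\tau^-)>0$.

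Rotating the path changes neither $\tau^+$ nor $\tau^-$, while reflecting it in a line through $0$ interchanges them. So $B_{\tau^+}$ and $B_{\tau^-}$ have the same radially symmetric law $\nu$, which is supported in $\{2\le|y|\le3\}$. In particular $\mu\wedge\nu=0$. It remains to show that $\tau^\pm$ are optimal.

For $|x|=1$, let $h_x\in C(\overline D)$ be harmonic in $D$ and equal to $c(x,\cdot)$ on $\partial D$. Put $u_x=h_x-c(x,\cdot)$. Then $u_x$ is continuous, vanishes on $\partial D$, and satisfies $-\frac12\Delta u_x=\ell(x,\cdot)$ in $D$ in the sense of distributions. By rotation invariance, $\varphi(r)=u_x(\eps rx)$ does not depend on $x$. We claim that
\begin{equation}\label{ray}
u_x(y)\le\varphi(|y|)\qquad\text{for all }y\in\overline D .
\end{equation}
Let $y^*=\eps|y|x$. We may assume that $y\ne y^*$, and we put $n=(y^*-y)/|y^*-y|$. Then $M_ny^*=y$, $y^*\cdot n>0$ and $\eps\,x\cdot n>0$. The function $u_x-u_x\circ M_n$ vanishes on the boundary of the half-disc $D\cap\{z\cdot n>0\}$, and is superharmonic inside it by \eqref{mirror}. It is therefore nonnegative there, and evaluating it at $y^*$ gives \eqref{ray}.

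Now let $\tau\in\T(\mu,\nu)$. The stopped path stays in $\overline D$, and Brownian motion leaves $\overline D$ immediately after $\tau_D$. Thus $\tau\le\tau_D$, and $\E h_{B_0}(B_\tau)=\E h_{B_0}(B_0)$. By \eqref{ray},
\[
\E\,c(B_0,B_\tau)=\E h_{B_0}(B_0)-\E u_{B_0}(B_\tau)\ \ge\ \E h_{B_0}(B_0)-\int\varphi(|y|)\,d\nu(y).
\]
The right-hand side does not depend on $\tau$. Equality holds for $\tau^\pm$, because \eqref{ray} is an equality on the slit and on $\partial D$. So $\tau^+$ and $\tau^-$ are both optimal, and so is the randomized time that chooses between them by a fair coin.
\end{proof}

\begin{remark}
Stopping on the line $\R B_0$ is the only obstruction in the plane. Indeed, Proposition \ref{prop:line} holds for $d=2$, and the proof of Theorem \ref{thm:main} uses $d\ge3$ only to exclude such stopping. For example, the theorem remains true for $d=2$ when $\nu$ is carried by countably many circles centred at $0$, since the line meets them in a countable, hence polar, set.
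\end{remark}

\end{document}
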